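\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\QS}{Q\Sigma}
\newcommand{\e}{\epsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\title{Homology operations for Deligne--Mumford algebras}
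\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mb_{0,n+1}$ be the moduli space of stable genus zero curves with $n+1$ marked points. We determine its $\Sigma_n$-equivariant homology with arbitrary coefficients. We then classify, at every prime $p$, the mod $p$ homology operations of algebras over the chain operad of these spaces. The operations are generated by the hypercommutative products and the quantum Steenrod operations. We give four explicit families of relations and prove that they imply all the others. This is the analogue for the Deligne--Mumford operad of F.~Cohen's theorem on the little disks operads.
\end{abstract}

\tableofcontents

\section{Introduction}

Gluing of stable curves turns the spaces $\Mb_{0,n+1}$ into an operad $\Mb$. Its homology is the hypercommutative operad, the Koszul dual of the Gravity operad \cite{Getzler}. By a \emph{Deligne--Mumford algebra} we mean an algebra over the chains of $\Mb$ with coefficients in $\F_p$. Such algebras come from several sources:
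\begin{itemize}
\item $E_\infty$-algebras, through the map from $\Mb$ to a point.
\item Algebras over the framed little two disk operad with a trivialization of the circle action \cite{DC}.
\item Quantum cochains of a symplectic manifold, whenever the genus zero Gromov--Witten operations are defined equivariantly at chain level over $\F_p$.
\end{itemize}
For the little disks operads, Cohen \cite{CLM} found all homology operations, all relations between them, and the homology of the free algebras. Rossi \cite{Rossi} began the same program for gravity algebras by computing $H_*^{\Sigma_n}(\mathcal M_{0,n+1};\F_p)$, and proposed the study of $H_*^{\Sigma_n}(\Mb_{0,n+1};\F_p)$ as a further step. The latter groups parametrize the operations of Deligne--Mumford algebras, and they have been asked for in symplectic topology. Seidel \cite[Section 5c]{Seidel} noted that they were unknown. Kim and Wilkins \cite{KW} treated the action of $\Z/p$ on $\Mb_{0,p+1}$. Chen \cite[Section 1]{Chen} asked whether the quantum Steenrod operations generate the operations coming from these moduli spaces, and named the equivariant homology for general $n$ as one of the missing ingredients.

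We carry out the whole of Cohen's program for $\Mb$. A \emph{normal tree} is a rooted tree in which every vertex $v$ has $k_v\geq2$ inputs and carries an integer $0\leq j_v\leq k_v-2$, with $j_v\leq k_v-3$ unless $v$ is the root. Put $d(T)=\sum_v(k_v-2-j_v)$.

\begin{thm}\label{thm:A}
For every $n\geq2$ and every $\Z\Sigma_n$-module $N$,
\[
H_*^{\Sigma_n}(\Mb_{0,n+1};N)\cong\bigoplus_T H_{*-2d(T)}(\Aut(T);N),
\]
where $T$ runs over the isomorphism classes of normal trees with $n$ leaves.
\end{thm}

The main result needs some notation. Grading is homological, so $H^*(\Z/p;\F_p)$ is the free $\F_p[t]$-module on $1,\theta$, with $|t|=-2$ and $|\theta|=-1$. We have $\theta^2=t$ if $p=2$ and $\theta^2=0$ otherwise. A hypercommutative algebra $A$ has a big quantum product $*_\tau$, depending on a formal parameter $\tau\in A$. We write $S_\tau(t)$ for the fundamental solution of the associated connection and $\Psi_{x,\tau}(t)$ for its $p$-curvature in the direction $x$; explicit formulas are in Section \ref{sec:operad}.

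If $A$ is the homology of a Deligne--Mumford algebra, the curve $\PP^1$ marked at $\infty$, at $0$ and at the $p$-th roots of unity defines the \emph{quantum Steenrod operation}
\[
\QS_x=\Phi^0_x+\theta\,\Phi^1_x,\qquad \Phi^\e_x\in\operatorname{End}(A)[[t]],\qquad |\Phi^\e_x|=p|x|+\e .
\]
For odd $p$ put $h=(p-1)/2$. Define integers $d_\e=d_\e(x)$ by the table below, and let $\lambda_\e x$ be the coefficient of $t^{d_\e-1}$ in $\Phi^\e_x(1)$. Some of these coefficients have special names.
\[
\begin{tabular}{lccl}
\toprule
 & $d_0$ & $d_1$ & Names\\
\midrule
$p=2$ & $2$ & $1$ & $\xi x=\lambda_1x$\\
$p$ odd, $|x|$ even & $p$ & $p-1$ & \\
$p$ odd, $|x|$ odd & $h+1$ & $h$ & $\xi x=\lambda_0x$,\quad $\zeta x=\lambda_1x$\\
\bottomrule
\end{tabular}
\]
Finally, $\nu=\pm h!$ is the constant in Steenrod's $p$-th power of a class of degree one, see \eqref{eq:P}.

\begin{defn}\label{def:QS}
A \textbf{$\QS$-algebra} is a unital hypercommutative $\F_p$-algebra $A$ with operators $\Phi^0_x,\Phi^1_x$ of the above form, linear in $x\in A$, such that:
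\begin{description}
\item[(R1) Cartan formula.] $\QS_1=\mathrm{id}$ and $\QS_{xx'}=(-1)^{\binom p2|x||x'|}\QS_x\QS_{x'}$.
\item[(R2) Commutation.] All the graded commutators $[\Phi^\e_x,\Phi^{\e'}_{x'}]$ vanish.
\item[(R3) Adem relations.] If $p=2$, then $\Phi^0_{\xi x}=(\Phi^1_x)^2$. If $p$ and $|x|$ are odd, then
\[
\Phi^1_{\zeta x}=0,\qquad (\Phi^1_x)^p=t^{p(h-1)}\bigl(\Phi^0_{\zeta x}+\nu^{-1}t^{h+1}\Phi^1_{\xi x}\bigr).
\]
\item[(R4) The $p$-curvature congruence.] For all $x,\tau,\e$ there is an element $c$ such that
\[
S_\tau(t)^{-1}\,\Phi^\e_x\,S_\tau(t)\equiv(1-\e)\,\Psi_{x,\tau}(t)+t^{d_\e-1}\,(c*_\tau-)\pmod{t^{d_\e}} .
\]
\end{description}
\end{defn}

Relation (R4) says in particular that the left side has no pole at $t=0$. Evaluating it on the unit determines $c$. Thus all the axioms are identities, and free $\QS$-algebras exist.

\begin{thm}\label{thm:B}
Let $p$ be any prime. The homology of a Deligne--Mumford algebra is a $\QS$-algebra. The homology of the free Deligne--Mumford algebra on a complex with homology $V$ is the free $\QS$-algebra on $V$.
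\end{thm}

So every homology operation, in any number of variables, is a linear combination of composites of hypercommutative products and coefficients of $\QS$. Every universal relation follows from the hypercommutative relations and (R1)--(R4). An additive basis of the free algebra is given by Corollary \ref{cor:free}.

The Adem relations (R3) involve only the operations $\xi$ and $\zeta$, which exist already for $E_2$-algebras. The infinite family of classical Adem relations has no counterpart here: iterated quantum Steenrod powers are linearly independent once their indices are at least $p-1$ (Proposition \ref{prop:indep}).

Several ingredients are known. A monomial basis of $H^*(\Mb_{0,n+1})$ permuted by $\Sigma_n$ is given in \cite{Yuz,FY,EHKR}, and weighted trees are used in \cite{CKL}; Theorem \ref{thm:A} lifts such a basis to the chain level. Quantum Steenrod operations are due to Fukaya \cite{Fukaya}, Wilkins \cite{Wilkins} and Seidel \cite{Seidel}. For $p=2$, Wilkins showed that the classical Adem relations fail and described correction terms. The operators $\QS_x$, their Cartan formula and their covariant constancy are due to Seidel and Wilkins \cite{SW} in the symplectic setting, and we adapt their arguments for (R1) and for the first step of (R4). The link with $p$-curvature was discovered by Lee \cite{Lee} for divisor classes; see also \cite{PS,SeidelTQFT}. Chen \cite{Chen} used Cohen's computations to find generators for the operations of the Kontsevich--Soibelman operad on periodic cyclic homology. The main new point of this paper is that the generators and relations above are complete. Our results concern the operad itself, and we do not construct its action on quantum cochains.

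\paragraph{Strategy of the proof (Theorem \ref{thm:A}):}
The powers of the cotangent class at the output, capped with fundamental classes, have canonical equivariant lifts. Their composites along normal trees form a basis of the homology, so they split the chain complex equivariantly.

\paragraph{Strategy of the proof (Theorem \ref{thm:B}):}
The relations are verified geometrically. For completeness we filter the free algebra so that its associated graded is the homology $B$ of a free $E_\infty$-algebra. To first order, the outermost operation in a composite sees only the projective space $\PP(\C^n/\C)$, whose equivariant homology is the kernel of an Euler class acting on $B((z))/B[[z]]$. This Euler class defines a ring endomorphism of $B((z))$. We show that the total Dyer--Lashof operations, divided by suitable powers of $z$, generate its kernel and form part of a system of free generators of a Rees algebra. Relations (R1) and (R3) remove the redundant generators, (R2) gives the Koszul relations, and (R4) accounts for the divisibility by $z$.

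\paragraph{Plan for the paper:}
Sections \ref{sec:operad} and \ref{sec:operations} collect the facts we need on the operad and define the operations. Section \ref{sec:homology} proves Theorem \ref{thm:A}. The two assertions of Theorem \ref{thm:B} are proved in Sections \ref{sec:relations} and \ref{sec:complete}. Section \ref{sec:examples} contains examples.

\section{The Deligne--Mumford operad}\label{sec:operad}

For a finite set $I$, let $\Mb(I)$ be the space of stable genus zero curves marked by the inputs $I$ and by an output $\infty$. It is a point if $|I|\leq1$. Composition glues curves, and composition with $\Mb(\emptyset)$ forgets a marked point. Let $L$ be the cotangent line at the output, and let $\psi=c_1(L)$ be its equivariant Chern class. For $S\subsetneq I$ with $|S|\geq2$, let $D_S$ be the divisor on which $S$ is separated from the other points. We use the following facts \cite{Keel,Kapranov,Manin}, for $|I|\geq2$.
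\begin{enumerate}
\item[(a)] $H_*(\Mb(I);\Z)$ is free and spanned by the closed strata. A gluing map pulls $L$ back to the bundle $L$ of the factor containing the output. We have $\int\psi^{|I|-2}=1$, and non-equivariantly $\psi=\sum_{S\ni a,b}D_S$ for any two inputs $a\neq b$.
\item[(b)] The forgetful map $f\colon\Mb(I\sqcup J)\to\Mb(I)$ satisfies
\[
f^*D_S=\sum_{J'\subseteq J}D_{S\sqcup J'},\qquad \psi=f^*\psi+\sum_{J'\subsetneq J}D_{I\sqcup J'} .
\]
\item[(c)] Recording the positions of the inputs as seen from the component of the output gives an equivariant birational morphism $\kappa\colon\Mb(I)\to\PP(\C^I/\C)$ with $\kappa^*\mathcal O(1)=L$.
\end{enumerate}
Let $c_i\in H^{2i}(\Sigma_n)$ be the Chern classes of $\C^n/\C$, and put $e_n(z)=\sum_ic_iz^{n-1-i}$. By (c), $e_n(\psi)=0$ in $H^*_{\Sigma_n}(\Mb(n))$.

A \textbf{hypercommutative algebra} is an algebra $A$ over $H_*(\Mb;\F_p)$. In particular it has a unit. Let $m^j_k$ be the graded symmetric operation given by $\psi^j\cap[\Mb(k)]$, and write $m_k=m_k^0$; the arity will often be omitted. The $m_k$ generate the operad. The operation $m_2(a,b)=ab$ is a commutative product, and $m_k^{k-2}$ is its iterate.

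To avoid signs and denominators we take $\tau=\sum_{a=1}^l\delta_ay_a$, where $y_a\in A$ and the $\delta_a$ are graded commutative parameters of degree $-|y_a|$ with $\delta_a^2=0$. Identities involving $\tau$ are required for all $l\geq0$ and all $y_a$. For $J\subseteq\{1,\dots,l\}$ let $y_J$ be the list of the elements $\delta_ay_a$ with $a\in J$. Define
\begin{gather*}
b*_\tau b'=\sum_Jm(b,b',y_J),\qquad S_\tau(t)\,b=b+\sum_{J\neq\emptyset}\sum_{j\geq0}t^{-j-1}m^j(b,y_J),\\
\Psi_{x,\tau}(t)\,b=t^p\,S_\tau(t)^{-1}\sum_J\sum_{j\geq0}t^{-j-1}m^j(\underbrace{x,\dots,x}_p,b,y_J).
\end{gather*}
Note that $\Psi_{x,\tau}=0$ if $p$ and $|x|$ are odd. The WDVV relations say that $*_\tau$ is associative. Fact (a) gives the topological recursion relation
\begin{equation}\label{eq:TRR}
m^{j+1}(b,b',y_J)=\sum_{J'\subsetneq J}m^j\bigl(m(b,b',y_{J'}),y_{J\setminus J'}\bigr)\qquad(J\neq\emptyset).
\end{equation}
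Let $\partial_a$ be the derivation that keeps the terms containing $\delta_a$, and let $\Lambda_a$ be the operator $\delta_ay_a*_\tau-$. Then \eqref{eq:TRR} gives the quantum differential equation
\begin{equation}\label{eq:QDE}
t\,\partial_aS_\tau(t)=S_\tau(t)\,\Lambda_a .
\end{equation}
In the usual notation, $\Psi_{x,\tau}=t^pS_\tau^{-1}\partial_x^pS_\tau=(t\partial_x+x*_\tau)^p-t^p\partial_x^p$, which explains its name.

\section{Homology operations for Deligne--Mumford algebras}\label{sec:operations}

\subsection{Equivariant operations}

Coefficients are in $\F_p$ unless stated otherwise. To make the symmetric groups act freely we multiply $\Mb$ by an $E_\infty$-operad. A Deligne--Mumford algebra is an algebra over the chains of this product. The homology of the free algebra on a complex with homology $V$ is
\[
\T(V)=\bigoplus_{n\geq0}\T_n(V),\qquad \T_n(V)=H_*^{\Sigma_n}(\Mb(n);V^{\otimes n}).
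\]
The functor $\T$ is a monad on graded vector spaces, and it acts on the homology of every Deligne--Mumford algebra. By the Yoneda lemma, homology operations are the elements of $\T(V)$ for finite dimensional $V$. Collapsing $\Mb$ to a point gives a map of monads
\[
\cl\colon\T\to\D,\qquad \D(V)=\bigoplus_{n\geq 0}\D_n(V),\qquad \D_n(V)=H_*(\Sigma_n;V^{\otimes n}),
\]
which we call the \emph{classical limit}.

Let $A$ be the homology of a Deligne--Mumford algebra. Let a finite group $G$ act on $I$, let $Y\to\Mb(I)$ be a $G$-map, and let $v\in A^{\otimes I}$ be a tensor on which $G$ acts by a character $\pm$, either the trivial one or the sign. The structure map gives a linear map $H_*^G(Y;\pm)\to A$. We regard it as a \textbf{total class}
\[
\Omega(v)\in H^*_G(Y;\pm)\hot A .
\]
It is natural in $(G,Y)$ and homotopy invariant. On a boundary stratum it is the composite of the total classes of the factors.

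\begin{defn}
Let $\mu_p$ be the group of $p$-th roots of unity. Let $o\in\Mb(\mu_p\sqcup\{*\})$ be $\PP^1$ with its output at $\infty$, the inputs $\mu_p$ at the roots of unity, and $*$ at $0$. This point is fixed by $\mu_p$. Put $t=\psi|_o\in H^2(\mu_p)$, and let $\theta$ be the class whose Bockstein is $t$. We define
\[
\QS_x(y)=\Omega(x^{\otimes p}\otimes y)|_o\in H^*(\mu_p)\hot A .
\]
\end{defn}

The cross terms in $(x+x')^{\otimes p}$ form a norm, and the transfer from the trivial group vanishes in $H^*(\mu_p)$. Hence $\QS_x$ is linear in $x$. The series $\QS_x(1)$ is the total class of $x^{\otimes p}$ at the regular $p$-gon $\bar o\in\Mb(p)$, and $\psi|_{\bar o}=t$.

Suppose that $\sum_iu_ia_i$ is a total class on $Y$, with $u_i\in H^*_G(Y;\pm)$ and $a_i\in A$. Graft $p$ copies of the curves of $Y$ onto the inputs $\mu_p$ of $o$. The resulting total class for $\mu_p\times G$ is
\begin{equation}\label{eq:graft}
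\sum_i(-1)^{\binom p2|u_i||a_i|}\,P(u_i)\,\QS_{a_i}(y),
\end{equation}
where $P$ is Steenrod's total $p$-th power; the cross terms are again transfers \cite{May}. The map $P$ is multiplicative up to the same sign. On the generators $t',\theta'$ of the cohomology of a second copy of $\mu_p$, it is
\begin{equation}\label{eq:P}
P(t')=t'^p-t^{p-1}t',\qquad
P(\theta')=\begin{cases}\theta'^2+\theta\theta'&p=2,\\ \nu\,t^{h-1}(t\theta'-\theta t')&p\text{ odd}.\end{cases}
\end{equation}
This formula fixes the sign of $\nu=\pm h!$.

\subsection{Dyer--Lashof operations}

The classical limit of $\Phi_x^\e(y)$ is $Q^\e(x)y$, where $Q(x)=Q^0(x)+\theta Q^1(x)$ is the total Dyer--Lashof operation. We use lower indices, normalized by
\[
Q(x)=\sum_{j\geq0}\theta^jQ_jx\quad(p=2),\qquad
Q(x)=\sum_{j\geq0,\ j\equiv|x|\ (2)}\bigl(t^{jh}Q_jx+\theta t^{jh-1}\beta Q_jx\bigr)\quad(p\text{ odd}).
\]
Here $Q_0x=x^p$ and $\beta Q_0=0$, and $\beta Q_j$ is a single symbol. The operations $\lambda_0,\lambda_1$ become $Q_2,Q_1$ for $p=2$. For odd $p$ they become $Q_2,\beta Q_2$ on even classes and $Q_1,\beta Q_1$ on odd classes.

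\begin{thm}[{\cite[Chapter I]{CLM}}]\label{thm:DL}
$\D(V)$ is the free graded commutative algebra (polynomial if $p=2$) on the elements
\[
\beta^{\e_1}Q_{j_1}\cdots\beta^{\e_r}Q_{j_r}v,\qquad r\geq0,\quad 1\leq j_1,\quad j_i\leq j_{i+1}-\e_{i+1},
\]
where $v$ runs over a basis of $V$. For $p=2$ all $\e_i$ are zero. For odd $p$ each $j_i$ has the parity of the class it acts on.
\end{thm}

We use the classical Adem relations in the following form \cite{May}. Write $Q'(x)$ for $Q(x)$ in the variables $t',\theta'$, and extend $Q$ to the coefficients as in \eqref{eq:graft}. Then
\begin{equation}\label{eq:sym}
Q(Q'(x))=(-1)^{\binom p2|x|}\,Q'(Q(x)).
\end{equation}

\section{Computation of $H_*^{\Sigma_n}(\Mb_{0,n+1})$}\label{sec:homology}

A normal tree $T$ with leaves labelled by $1,\dots,n$ defines a class $[T]\in H_{2d(T)}(\Mb(n);\Z)$, by composing the operations $m_{k_v}^{j_v}$. Call a tree \emph{reduced} if it is a single leaf or if $j_v\leq k_v-3$ at every vertex, the root included. A normal tree is either reduced or a product of at least two reduced trees.

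\begin{lem}\label{lem:basis}
The classes $[T]$ form a basis of $H_*(\Mb(n);\Z)$.
\end{lem}

\begin{proof}
The monomial basis of \cite{Yuz}, \cite[Theorem 5.5]{EHKR} is indexed by nested families of subsets $S\subseteq\{1,\dots,n\}$ with exponents $0<d_S<k_S-1$. Here $k_S$ counts the maximal proper members of the family inside $S$ together with the remaining elements of $S$. Setting $d_S=k_v-2-j_v$ identifies this index set with the set of labelled normal trees. So it is enough to show that the $[T]$ span.

We use induction on $n$. By (a) and the inductive hypothesis, the homology is spanned by classes $m_k^j(a_1,\dots,a_k)$ in which each $a_i$ is a product of reduced trees. Let $r$ be the total number of factors. We argue by induction on $r$ and, for fixed $r$, on $r-k$. If $r=k$, the class is a normal tree or zero. Otherwise we may assume $a_1=bb'$, and \eqref{eq:TRR} gives
\[
m^j(bb',a_2,\dots,a_k)=m^{j+1}(b,b',a_2,\dots,a_k)-\sum_{\emptyset\neq J\subsetneq\{2,\dots,k\}}m^j\bigl(m(b,b',a_J),a_{J^c}\bigr).
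\]
The first term has the same $r$ and a larger $k$. In the other terms, $m(b,b',a_J)$ is an operation of positive degree and of some arity $r'<n$, applied to $r'$ reduced trees. By induction on $n$ this operation is a combination of normal trees, and for degree reasons none of them is the $r'$-fold product. So $m(b,b',a_J)$ is a combination of products of fewer than $r'$ reduced trees, and $r$ decreases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The top homology of $\Mb(k)$ is the trivial module. The fundamental class is therefore a morphism $\Z[2k-4]\to C_*(\Mb(k))$ in the derived category of $\Z\Sigma_k$-modules. Capping with the equivariant class $\psi^j$ gives morphisms
\begin{equation}\label{eq:lift}
m_k^j\colon\Z[2(k-2-j)]\longrightarrow C_*(\Mb(k)).
\end{equation}
Represent them by chain maps out of shifted free resolutions of $\Z$. For each labelled normal tree, tensor the maps attached to the vertices and apply the operadic composition. The sum over all trees is a map of complexes of $\Z\Sigma_n$-modules. All the shifts are even, so its source is quasi-isomorphic to $\bigoplus_T\Z[\Sigma_n/\Aut(T)][2d(T)]$, with $T$ running over unlabelled trees. By Lemma \ref{lem:basis} the map is a quasi-isomorphism. Now apply Shapiro's lemma.
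\end{proof}

The morphisms \eqref{eq:lift} give natural maps $m^j_r\colon\D_r(V)\to\T_r(V)$, hence operations $\D_r(A)\to A$ on every $\T$-algebra. For $r\geq 2$ put
\[
M_r(V)=\bigoplus_{j=0}^{r-2}m_r^j\,\D_r(V),\qquad \overline M_r(V)=\bigoplus_{j=0}^{r-3}m_r^j\,\D_r(V).
\]
Let $U(V)\subseteq\T(V)$ be the smallest subspace that contains $V$ and is closed under the operations $m_r^j$ with $j\leq r-3$. Tensor the quasi-isomorphism above with $V^{\otimes n}$ and sort the trees by their root vertex. This gives:

\begin{cor}\label{cor:free}
With $U=U(V)$, the operations $m^j_r$ induce isomorphisms
\[
U\cong V\oplus\bigoplus_{r\geq3}\overline M_r(U),\qquad \T(V)\cong\F_p\oplus V\oplus\bigoplus_{r\geq2}M_r(U).
\]
In particular $\T(V)\cong\D(U)$ as graded vector spaces, and Theorem \ref{thm:DL} yields a basis of $\T(V)$ by recursion on the arity.
\end{cor}

Thus $\T_r(V)=M_r(V)\oplus K_r(V)$, where $K_r(V)$ comes from the trees with more than one vertex. The composite $\cl\circ\,m_r^j$ is the cap product with $\int\psi^j\in H^{2(j-r+2)}(\Sigma_r)$. It is zero for $j<r-2$ and the identity for $j=r-2$. Let $z$ be a variable of degree $-2$, and define
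\[
\chi\colon\T_r(V)\to\D_r(V)((z))/\D_r(V)[[z]],\qquad \chi(a)=\sum_{i\geq0}z^{-i-1}\cl(\psi^i\cap a).
\]
The polynomial $e_r(z)$ acts on the target by cap product.

\begin{lem}\label{lem:chi}
The maps $\cl$ and $\chi$ vanish on $K_r(V)$, and $\chi$ maps $M_r(V)$ isomorphically onto the kernel of $e_r(z)$.
\end{lem}

\begin{proof}
Capping with $\psi$ affects only the root vertex, and $\cl$ kills the operations at the other vertices of a normal tree. This proves the first claim. The image of $\chi$ lies in the kernel of $e_r(z)$ because $e_r(\psi)=0$. Since $e_r(z)$ is monic of degree $r-1$, an element of this kernel is determined by its coefficients at $z^{-1},\dots,z^{1-r}$. The coefficient of $z^{-i-1}$ in $\chi(m^j_rb)$ is $0$ for $i+j<r-2$ and is $b$ for $i+j=r-2$. So taking these $r-1$ coefficients gives a triangular isomorphism $M_r(V)\to\D_r(V)^{r-1}$.
\end{proof}

\section{The relations}\label{sec:relations}

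In this section we prove that the homology $A$ of a Deligne--Mumford algebra satisfies (R1)--(R4).

\subsection{The Cartan formula and commutation}

\begin{prop}
Relations (R1) and (R2) hold.
\end{prop}

\begin{proof}
Inserting units at the inputs $\mu_p$ forgets them, so $\QS_1=\mathrm{id}$. Consider the map $\PP^1\to\Mb(\mu_p\sqcup\mu_p\sqcup\{*\})$ that extends $u\mapsto(\mu_p,u\mu_p,0)$. It is equivariant for $\mu_p\times\mu_p$, acting on $\PP^1$ through the quotient of the two standard characters. The total class of $x^{\otimes p}\otimes x'^{\otimes p}\otimes y$ restricts at $u=0$ and $u=\infty$ to
\[
\QS_x(t,\theta)\,\QS_{x'}(t',\theta')\,y\qquad\text{and}\qquad(-1)^{|x||x'|}\,\QS_{x'}(t',\theta')\,\QS_x(t,\theta)\,y .
\]
The restrictions of an equivariant class to the two poles agree modulo $t-t'$. The quotient of $H^*(\mu_p\times\mu_p)$ by $t-t'$ is free over $\F_p[t]$ on $1,\theta,\theta',\theta\theta'$. Comparing coefficients gives (R2).

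The diagonal subgroup acts trivially on $\PP^1$, so its total class has the same value at $u=0$ and at $u=1$. At $u=1$ the two orbits collide in pairs, and the value is $(-1)^{\binom p2|x||x'|}\QS_{xx'}(y)$. This gives (R1).
\end{proof}

\subsection{The Adem relations}

\begin{prop}
Relations (R3) hold.
\end{prop}

\begin{proof}
We may assume that $A=\T(V)$, where $V$ has basis $x,y$, and that $|x|$ is odd if $p$ is odd. We will show that all the terms of (R3) lie in a space of series on which $\cl$ is injective, and then check the classical limit.

The group $\Gamma=\mu_p\wr\Sigma_p$ acts on
\[
Y=\{u\in(\C^*)^p: u_i^p\neq u_j^p\text{ for }i\neq j\}/\C^*,
\]
and $u\mapsto(u_1\mu_p,\dots,u_p\mu_p,0)$ is an equivariant map $Y\to\Mb(p^2+1)$. Let $\Omega$ be the total class of $x^{\otimes p^2}\otimes y$. Its coefficients lie in $H=H^*_\Gamma(Y;\sgn)$, which is an $\F_p[t]$-module with $t$ acting as $\psi$.

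The homotopy quotient of $Y$ by $\Gamma$ is equivalent to the homotopy quotient of the unordered configuration space $C_p(\C^*)$ by $\C^*$. By \cite{BCT},
\[
\dim H_*(C_p(\C^*);\sgn)=\sum_{i=0}^p\dim H_*(C_i(\C);\sgn).
\]
By \cite[Chapter III]{CLM}, the summands are $1$ for $i=0,1$, are $2$ for $i=p$, and vanish otherwise. So the sum is $4$, and the Serre spectral sequence shows that $H$ has rank at most $4$ over $\F_p[t]$. Let $\mathcal E\subseteq A((t))$ be the span of the series $\ell(\Omega)$, where $\ell\colon H\to\F_p[t^{\pm1}]$ is homogeneous and $\F_p[t]$-linear. Its dimension over the graded field $\F_p[t^{\pm1}]$ is at most $4$.

\emph{Step 1: $\mathcal E$ contains all the series $\Phi_x^{\e_1}\cdots\Phi_x^{\e_p}y$.}
Restrict $\Omega$ to the torus $\{|u_i|=\rho^i\}/S^1$, with the group $\mu_p^p$. Letting $\rho\to0$ contracts the torus equivariantly, inside $\Mb(p^2+1)$, to a chain of $p$ copies of $o$. The equivariant cohomology of the torus is the $p$-fold tensor power of $H^*(\mu_p)$ over $\F_p[t]$. Hence $\Omega$ restricts to $\QS_x(t,\theta_1)\cdots\QS_x(t,\theta_p)y$, and we take the coefficients of the monomials in the $\theta_i$.

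\emph{Step 2: $\mathcal E$ contains $\Phi^\e_{\xi x}y$, and also $\Phi^\e_{\zeta x}y$ if $p$ is odd.}
Restrict $\Omega$ to the configurations $u$ contained in a small disk around $1$, with the group $\mu_p\times\Sigma_p$. After shrinking the disk, the restriction is given by \eqref{eq:graft}, applied to the total class $\eta\in H^*(C_p(\C);\sgn)\otimes A$ of $x^{\otimes p}$. If $p=2$, then $\eta=x^2+\theta'\xi x$ with $\theta'^2=0$. The restriction is $\QS_{x^2}y+\theta\theta'\,\QS_{\xi x}y$, and the claim follows.

Let $p$ be odd. The lowest classes in $H^*(\Sigma_p;\sgn)\subseteq H^*(\mu_p)$ are $\theta't'^{h-1}$ and $t'^h$, of degrees $p-2$ and $p-1$. They restrict to a basis of $H^*(C_p(\C);\sgn)$ \cite[Chapter III]{CLM}. By Theorem \ref{thm:A}, the groups $H^*_{\Sigma_p}(\Mb(p);\sgn)$ and $H^*(\Sigma_p;\sgn)$ agree in degrees at most $p-1$. Indeed, for a tree with several vertices, the automorphism group has order prime to $p$ and contains a transposition, so it contributes nothing. We can therefore read off $\eta$ at the point $\bar o$, and we get $\eta=\theta't'^{h-1}\zeta x+t'^h\xi x$. By \eqref{eq:graft} and \eqref{eq:P}, the restriction of $\Omega$ is
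\begin{equation}\label{eq:cluster}
(-t^{p-1})^{h-1}\Bigl(\nu t^h\,\theta't'^{h-1}\,\QS_{\zeta x}y-t'^h\bigl(t^{p-1}\QS_{\xi x}y+\nu t^{h-1}\theta\,\QS_{\zeta x}y\bigr)\Bigr).
\end{equation}
Its four coefficients over $\F_p[t]$ give the claim.

\emph{Step 3: $\cl$ is injective on $\mathcal E$.}
For odd $p$, the classical limits of $(\Phi^1_x)^py$, $\Phi_x^0(\Phi^1_x)^{p-1}y$, $\Phi^0_{\xi x}y$, $\Phi^1_{\xi x}y$ have leading coefficients
\[
(\zeta x)^py,\qquad(\xi x)(\zeta x)^{p-1}y,\qquad(\xi\xi x)y,\qquad(\zeta\xi x)y .
\]
For $p=2$ take instead $(\Phi^0_x)^2y$, $\Phi^0_x\Phi^1_xy$, $(\Phi^1_x)^2y$, $\Phi^1_{\xi x}y$, whose leading coefficients are $x^4y$, $x^2(\xi x)y$, $(\xi x)^2y$, $(\xi\xi x)y$. In both cases the four coefficients are linearly independent by Theorem \ref{thm:DL}. So $\cl(\mathcal E)$ has dimension $4$.

\emph{Step 4: the classical limit.}
For $p=2$, the coefficient of $\theta'$ in \eqref{eq:sym} reads
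\[
\theta\,Q(\xi x)=\sum_j\theta^{2j}Q_1Q_jx+\sum_{j\text{ odd}}\theta^{2j-1}(Q_jx)^2 .
\]
The odd powers of $\theta$ give $Q^0(\xi x)=Q^1(x)^2$.

For odd $p$, keep in \eqref{eq:sym} the terms of cohomological degree at most $p-1$ in $t',\theta'$. The left side is then the classical limit of \eqref{eq:cluster}, with $y=1$. Write $Q^1(x)=\sum_jt^jb_j$; the $b_j$ have even degree. By \eqref{eq:P}, with the two sets of variables exchanged, the only term of the right side that contains $\theta$ is
\[
(-1)^h\nu\,\theta t'^h\sum_jt^{pj}b_j^p=(-1)^h\nu\,\theta t'^h\,Q^1(x)^p .
\]
The coefficients of $\theta\theta't'^{h-1}$ and of $\theta t'^h$ now give
\[
Q^1(\zeta x)=0,\qquad t^{(p-1)(h-1)}\bigl(t^{p-1}Q^1(\xi x)+\nu t^{h-1}Q^0(\zeta x)\bigr)=\nu\,Q^1(x)^p .
\]
These are the classical limits of (R3).
\end{proof}

\subsection{The $p$-curvature congruence}

\begin{prop}
Relation (R4) holds.
\end{prop}

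\begin{proof}
Let $I=\mu_p\sqcup\{*\}$, with $\Sigma_p$ permuting the subset $\mu_p$. Let $f_J\colon\Mb(I\sqcup J)\to\Mb(I)$ be the forgetful maps. Using the equivariant Gysin maps, put
\[
\Omega_\tau=\sum_Jf_{J*}\,\Omega(x^{\otimes p}\otimes y\otimes y_J),
\]
a class on $\Mb(I)$ with coefficients twisted by $\pm=\sgn^{|x|}$. By the projective bundle formula for $\PP=\PP(\C^I/\C)\cong\PP^{p-1}$,
\[
\kappa_*\Omega_\tau=\sum_{j=0}^{p-1}\Pi_j\,c_1(\mathcal O(1))^j,
\]
where the $\Pi_j$ have coefficients in $H^*(\Sigma_p;\pm)$. Since $\kappa$ is an isomorphism near $o$, we have $\Omega_\tau|_o=\sum_j\Pi_jt^j$. We compute this class, the degree zero parts $\Pi_j^{(0)}$, and $\Pi_0$.

\emph{Step 1: $\Omega_\tau|_o=S_\tau(t)^{-1}\QS_xS_\tau(t)\,y$.}
Write $\Omega_\tau|_o=\Theta_\tau(y)$. The maps $f_J$ are submersions over $o$, so $\Theta_\tau$ is a sum of integrals over the fibres $f_J^{-1}(o)$. For $a\in J$, the position of the point $a$ is a $\mu_p$-map $f_J^{-1}(o)\to\PP^1$. In $H^2_{\mu_p}(\PP^1)$ we have $[0]-[\infty]=t$. By (b), the preimage of $0$ is the sum of the divisors on which $a$ splits off together with $*$. The preimage of $\infty$ is the sum of those on which $a$ splits off together with the output. Hence
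\[
t\,\partial_a\Theta_\tau=\Theta_\tau\Lambda_a-\Lambda_a\Theta_\tau .
\]
Together with \eqref{eq:QDE}, this shows that $S_\tau\Theta_\tau S_\tau^{-1}$ is killed by every $\partial_a$. It therefore equals its value $\QS_x$ at $\tau=0$.

\emph{Step 2: $\sum_j\Pi_j^{(0)}t^j=\Psi_{x,\tau}(t)\,y$.}
Here we forget the group action. By (b),
\[
\frac1{t-\psi}=\frac1{t-f_J^*\psi}+\sum_{J'\subsetneq J}\frac{D_{I\sqcup J'}}{(t-\psi)(t-f_J^*\psi)} .
\]
Integrate against the total classes and sum over $J$. This is the comparison of descendants and ancestors of \cite{KM}, and it gives
\[
\sum_{J,j}t^{-j-1}m^j(x,\dots,x,y,y_J)=S_\tau(t)\int_{\Mb(I)}\frac{\Omega_\tau}{t-\psi}=S_\tau(t)\,t^{-p}\sum_j\Pi_j^{(0)}t^j .
\]

\emph{Step 3: $\Pi_0=\tilde c*_\tau y$ for a class $\tilde c$ independent of $y$.}
Let $o_0\in\PP$ be the point at which all the inputs $\mu_p$ coincide. It is fixed by $\Sigma_p$, which acts trivially on the fibre of $\mathcal O(1)$ there. So
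\[
\Pi_0=(\kappa_*\Omega_\tau)|_{o_0}=\int_{\Mb(I)}\kappa^*[o_0]\,\Omega_\tau .
\]
The preimage of $o_0$ is the smooth divisor $D=D_{\mu_p}\cong\Mb(\mu_p)$. By the Thom isomorphism, $\kappa^*[o_0]$ is the Gysin image of a class $\gamma\in H^*_{\Sigma_p}(D)$. This class extends to $\Mb(I)$, by pullback along the map that forgets $*$. The formula for $f_J^*D$ in (b) then gives the claim, with
\[
\tilde c=\sum_J\int_{\Mb(\mu_p\sqcup J)}\gamma\cdot\Omega(x^{\otimes p}\otimes y_J),
\]
where $\gamma$ is pulled back from $\Mb(\mu_p)$.

To conclude, note that the lowest classes of positive even and of odd degree in $H^*(\Sigma_p;\pm)\subseteq H^*(\mu_p)$ are $t^{d_0-1}$ and $\theta t^{d_1-1}$. Consider the $\theta^\e$-component of $\sum_j\Pi_jt^j$ modulo $t^{d_\e}$. Only the terms $\Pi_j^{(0)}t^j$ (when $\e=0$) and the $\theta^\e t^{d_\e-1}$-term of $\Pi_0$ survive. Steps 1--3 now give (R4).
\end{proof}

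\section{Completeness of the relations}\label{sec:complete}

Let $\W(V)$ be the free $\QS$-algebra on $V$. Section \ref{sec:relations} gives a map $\W(V)\to\T(V)$, and we must prove that it is bijective. Both sides commute with filtered colimits, so we take $V$ finite dimensional. Put
\[
A=\T(V),\qquad U=U(V),\qquad B=\D(U),\qquad R=\bigoplus_{r\geq1}\D_r(U).
\]
We call \emph{weight} the arity in $V$, and \emph{length} the arity in $U$. In each weight, $B$ is bounded below and of finite type, and the length is at most the weight. All series below are homogeneous.

\subsection{Reduction to leading terms}

Let $\pi\colon\T(U)\to A$ be the map of $\T$-algebras that extends $U\subseteq A$. Define
\[
F_r=\pi\Bigl(\bigoplus_{l\leq r}\T_l(U)\Bigr),\qquad F'_r=\pi\Bigl(\bigoplus_{2\leq l\leq r}\T_l(U)\Bigr).
\]
These are increasing filtrations of $A$ and of its part of weight at least two.

\begin{lem}\label{lem:filtration}
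We have $F_r/F_{r-1}\cong\D_r(U)$, and the map $\T_r(U)\to F_r/F_{r-1}$ induced by $\pi$ is $\cl$. For $r\geq2$, the quotient $F'_r/F'_{r-1}$ is isomorphic to the kernel of $e_r(z)$ on $\D_r(U)((z))/\D_r(U)[[z]]$, and the map induced by $\pi$ is $\chi$.
\end{lem}

\begin{proof}
The subspace $U$ is closed under the operations at the non-root vertices of a normal tree. So $\pi$ maps $K_r(U)$ into $\bigoplus_{l<r}M_l(U)$. By Corollary \ref{cor:free}, $F'_r=\bigoplus_{l\leq r}M_l(U)$, and $F_r=\F_p\oplus(U+F'_r)$ for $r\geq1$. Hence, for $r\geq2$, we have $F'_r/F'_{r-1}=M_r(U)$ and $F_r/F_{r-1}=M_r(U)/\overline M_r(U)=\D_r(U)$. Now apply Lemma \ref{lem:chi}.
\end{proof}

Since $\pi$ and $\cl$ commute with the operations, every operation respects the filtration $F$ and acts on $\operatorname{gr}_FA=B$ by its classical limit.

Let $\G(A)$ be the vector space spanned by formal expressions of two types:
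\begin{itemize}
\item $m_k(a_1,\dots,a_k)$ for $k\geq2$, multilinear and graded symmetric in elements $a_i\in A$ of positive weight;
\item $q_i^\e(x;y)$ for $i\geq0$, bilinear in $x,y\in A$, with $x$ of positive weight.
\end{itemize}
Evaluating $q^\e_i(x;y)$ as the coefficient of $t^i$ in $\Phi_x^\e(y)$ gives a map $\G(A)\to A$. Grade $\G(A)$ by weight and filter it by $F$, counting $x$ with multiplicity $p$ in both cases. The associated graded space is the space $\G(B)$ defined in the same way from $B$.

By Lemma \ref{lem:filtration}, the evaluation is a filtered map from $F$ to $F'$. Its associated graded map, which we again call $\chi$, has values in
\[
M=\bigoplus_{r\geq2}\ker\bigl(e_r(z)\bigr)\subseteq R((z))/R[[z]].
\]
From now on we regard $Q^\e(x)$ as a series in $z$. The class $\psi$ is pulled back from the outermost operation, and it restricts to $t$ at $o$ and at $\bar o$. Therefore
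\begin{equation}\label{eq:symbols}
\chi\bigl(m_k(a_1,\dots,a_k)\bigr)=z^{1-k}a_1\cdots a_k,\qquad
\chi\bigl(q^\e_i(x;y)\bigr)=z^{-i-1}Q^\e(x)\,y .
\end{equation}
For $g=\sum_ig_iz^i\in B((z))$ put $\langle x,\e\mid g\rangle=\sum_{i\geq0}q^\e_i(x;g_{-i-1})$. This depends only on $g$ modulo $B[[z]]$, and its image under $\chi$ is $Q^\e(x)g$.

Take an instance of WDVV or of (R1)--(R4) in which all the arguments have positive weight, except that the element on which the operators act may be $1$. Keep the outermost operations formal, writing each $m^j$ in terms of the $m_k$, and evaluate the inner operations in $A$. The result is an element of the kernel of $\G(A)\to A$. Let $\mathrm{Rel}$ be the span of these elements. Their leading terms are obtained by replacing the inner operations with their classical limits.

Let $\N$ be the quotient of $\G(B)$ by the leading terms, and let $\N_0\subseteq\N$ be the span of the expressions $m_k(\dots)$. The following hold in $\N$.
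\begin{description}
\item[(S0)] $m(ab,c,y_1,\dots,y_l)=m(a,bc,y_1,\dots,y_l)$ for $a,b,c,y_i\in R$. This is the leading term of WDVV, since $\cl(m_k)=0$ for $k\geq3$.
\item[(S1)--(S3)] These are (R1)--(R3), with each product $t^a\Phi^\e_x\Phi^{\e'}_{x'}\cdots$ replaced by $\langle x,\e\mid z^aQ^{\e'}(x')\cdots g\rangle$, for an arbitrary $g\in B((z))$.
\item[(S4)] $q^\e_i(x;y_1\cdots y_l)\in\N_0$ whenever $l\geq0$, $y_a\in R$ and $i\leq d_\e(x)+l-2$.
\end{description}
To obtain (S4) for $l\geq1$, apply (R4) to $y_l$ with $\tau=\sum_{a<l}\delta_ay_a$, and take the coefficient of $\delta_1\cdots\delta_{l-1}t^{i-l+1}$. The only term whose outermost operation is not hypercommutative comes from $\Phi^\e_xS_\tau(t)y_l$. The classical limit of $S_\tau(t)$ is $\prod_a(1+\delta_ay_a/t)$, so this term is $\pm q^\e_i(x;y_1\cdots y_l)$. For $l=0$, apply (R4) to $1$ with $\tau=0$.

\begin{prop}\label{prop:key}
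The map $\chi\colon\N\to M$ is bijective.
\end{prop}

We prove this in Section \ref{sec:aux}.

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
The filtrations are finite in each weight. So Proposition \ref{prop:key} implies that $\G(A)/\mathrm{Rel}\to A$ is bijective in every weight $n\geq2$.

Let $\W_n\subseteq\W(V)$ be the span of the composites of weight $n$. We show by induction that $\W_n\to\T_n(V)$ is bijective, which proves the theorem. For $n\leq1$ this follows from the unit axioms. For $n\geq2$, the same axioms show that $\W_n$ is spanned by operations $m_k$ and $q^\e_i$ applied to arguments as in the definition of $\G(A)$. These arguments have weight less than $n$, and there $\W(V)$ and $A$ agree by induction. We get a surjection from the weight $n$ part of $\G(A)/\mathrm{Rel}$ onto $\W_n$. Its composite with $\W_n\to\T_n(V)$ is bijective, so both maps are bijective.
\end{proof}

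\subsection{Auxiliary computations}\label{sec:aux}

Let $\B$ be the set of generators of $B$ given by Theorem \ref{thm:DL}. Let $\B'$ consist of those with $r\geq1$ and $j_1\leq2$, and put $\B''=\B\setminus\B'$. For $w\in\B$, call the pair $(\e,w)$ \emph{admissible} if $\lambda_\e w$ is again one of the words in $\B$. The inequalities of Theorem \ref{thm:DL} show two things:
\begin{itemize}
\item $(\e,w)\mapsto\lambda_\e w$ is a bijection from the admissible pairs onto $\B'$.
\item The inadmissible pairs are $(0,\xi w')$ if $p=2$, and $(0,\zeta w')$, $(1,\zeta w')$ if $p$ is odd, where $w'\in\B$.
\end{itemize}

Define the Rees algebra
\[
\widetilde B=\Bigl\{\sum_ib_iz^i\in B((z)):\ b_{-l}\in R^l\text{ for all }l>0\Bigr\},
\]
where $R^l$ is the $l$-th power of the ideal $R$. It is the $z$-adically complete free graded commutative $\F_p[z]$-algebra on the elements $w/z$ with $w\in\B$. In each length we have $\widetilde B[z^{-1}]=B((z))$. For an admissible pair put
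\[
\alpha_{\e,w}=z^{-d_\e(w)}Q^\e(w).
\]
Let $\phi$ be the endomorphism of $B((z))$ that is the identity in length $0$ and the cap product with $ze_r(z)$ in length $r\geq1$. The class $ze_r(z)$ is the Euler class of $\C^r$ tensored with a line of Chern class $z$. Euler classes are multiplicative, so $\phi$ is a ring homomorphism. Since $e_1=1$,
\begin{equation}\label{eq:M}
M=\{f\in R((z)):\phi(f)\in zB[[z]]\}/R[[z]] .
\end{equation}

\begin{lem}\label{lem:rees}
\begin{enumerate}
\item The elements $\alpha_{\e,w}$, together with the $w/z$ for $w\in\B''$, are free generators of the complete algebra $\widetilde B$.
\item $\phi(\alpha_{\e,w})=0$.
\item $\phi$ maps the complete $\F_p[z]$-subalgebra $\widetilde B''$ generated by the $w/z$, $w\in\B''$, isomorphically onto $B[[z]]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Modulo $z^{d_\e}R[[z]]$, the series $Q^\e(w)$ is $z^{d_\e-1}\lambda_\e w$, with the extra term $w^p$ when $\e=0$ and $d_0=p$. So $\alpha_{\e,w}$ lies in $\widetilde B$. Modulo $z\widetilde B$ it is $\lambda_\e w/z$ or $\lambda_\e w/z+(w/z)^p$. Since $w$ is shorter than $\lambda_\e w$, this is a triangular change of generators.

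(2) By \eqref{eq:symbols}, the class of $z^{-i-1}Q^\e(w)$ lies in $M$ for every $i\geq0$. So $\phi(Q^\e(w))$ is divisible in $B[[z]]$ by every power of $z$, and it vanishes.

(3) If $w$ has length $r$, then $\phi(w/z)=e_r(z)\cap w$ lies in $B[[z]]$, and modulo $z$ it is $c_{r-1}\cap w$. As a representation of $\Sigma_r\wr\mu_p$, the space $\C^{pr}/\C$ is the sum of $\C^p/\C$ and $(\C^r/\C)^p$. The first summand has Euler class $-t^{p-1}$. Hence, for $x$ of length $r$ and with $Q$ written in the variable $t$,
\[
c_{pr-1}\cap Q(x)=-t^{p-1}\,Q(c_{r-1}\cap x).
\]
So the cap product with the top Chern class lowers every index $j_i$ by $2$, up to sign. This is a bijection $\B''\to\B$. Thus $\phi\colon\widetilde B''\to B[[z]]$ is an isomorphism modulo $z$. Both sides are complete and have no $z$-torsion, so it is an isomorphism.
\end{proof}

It follows that $B((z))=\widetilde B''[z^{-1}]\oplus\mathfrak a$, where $\mathfrak a=\ker\phi$. The ideal $\mathfrak a$ has a topological basis consisting of the elements $z^i\cdot(\text{monomial})$, with $i\in\Z$, where the monomial is in the generators of Lemma \ref{lem:rees} and contains some $\alpha_{\e,w}$.

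\begin{lem}\label{lem:N0}
$\chi$ maps $\N_0$ isomorphically onto $(z\widetilde B\cap R((z)))/R[[z]]=\bigoplus_{k\geq2}z^{1-k}R^k$.
\end{lem}

\begin{proof}
The image is as stated by \eqref{eq:symbols}. The space $\N_0$ is spanned by expressions $m_k(a_1,\dots,a_k)$ in which the $a_i$ are nonconstant monomials in $\B$. By (S0) and symmetry, a factor can be moved from one slot to another, as long as no slot becomes empty. So the expression depends only on $k$ and on the factors, up to the Koszul sign. For odd $p$ it vanishes if an odd factor is repeated, since that factor can be placed twice in one slot or alone in two slots. Hence $\N_0$ is spanned by one element for each $k\geq 2$ and each nonzero monomial with at least $k$ factors. These elements map to a basis.
\end{proof}

\begin{lem}\label{lem:sigma}
There is a linear map $\sigma\colon\mathfrak a\to\N$ such that
\begin{equation}\label{eq:sigma}
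\sigma(\alpha_{\e,w}\,g)=\langle w,\e\mid z^{-d_\e(w)}g\rangle
\end{equation}
for all admissible pairs $(\e,w)$ and all $g\in B((z))$. It has the following properties:
\begin{enumerate}
\item $\chi\sigma(f)=f$ modulo $R[[z]]$.
\item $\N=\N_0+\sigma(\mathfrak a)$.
\item $\sigma(\mathfrak a\cap z\widetilde B)\subseteq\N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\sigma$ on the topological basis of $\mathfrak a$ by \eqref{eq:sigma}. By (S2), the result does not depend on which factor $\alpha_{\e,w}$ is taken out of a monomial. In length $r$, the right side of \eqref{eq:sigma} vanishes for $g\in z^{r+p}\widetilde B$, because then $z^{-d_\e}g\in B[[z]]$. In a given weight and degree, only finitely many basis elements have an exponent of $z$ below a given bound. So $\sigma$ extends to convergent sums.

Formula \eqref{eq:sigma} for general $g$ follows by expanding $g$ in monomials. One case needs care: $p$ is odd, $\alpha_{\e,w}$ has odd degree, and the monomial $g$ already contains it. Then the left side is zero, and by (S2) the right side equals its own negative. Property (1) follows from \eqref{eq:symbols}.

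(2) We must show that every $\langle x,\e\mid g\rangle$ lies in $\sigma(\mathfrak a)$. By linearity and (S1) we may assume that $x=w\in\B$. If $(\e,w)$ is admissible, use \eqref{eq:sigma}. Otherwise (S3) applies. For $p=2$ it gives
\[
\langle\xi w',0\mid g\rangle=\langle w',1\mid Q^1(w')g\rangle .
\]
For odd $p$ it gives $\langle\zeta w',1\mid g\rangle=0$ and
\[
\langle\zeta w',0\mid g\rangle=\langle w',1\mid z^{-p(h-1)}Q^1(w')^{p-1}g\rangle-\nu^{-1}\langle\xi w',1\mid z^{h+1}g\rangle .
\]
The pairs on the right are admissible. For $p=2$ this is because $\e=1$. For odd $p$, the elements $w'$ and $\xi w'$ belong to $\B$ and have odd degree, whereas the values of $\zeta$ have even degree.

(3) An element of $\mathfrak a\cap z\widetilde B$ is a convergent sum of terms $\alpha_{\e,w}g$ with $g\in z\widetilde B$. Each such $g$ is a convergent linear combination of terms $z^{i+1-l}y_1\cdots y_l$, with $i,l\geq0$ and $y_a\in\B$. For such a term,
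\[
\sigma(\alpha_{\e,w}\,z^{i+1-l}y_1\cdots y_l)=q^\e_{d_\e+l-2-i}(w;y_1\cdots y_l),
\]
which is read as zero if the index is negative. It lies in $\N_0$ by (S4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $f\in R((z))$ represent an element of $M$. Write $f=f''+f'$ with $f''\in\widetilde B''[z^{-1}]$ and $f'\in\mathfrak a$. By \eqref{eq:M} and Lemma \ref{lem:rees}(3), we have $f''\in z\widetilde B''$. So $f''$ lies in $\chi(\N_0)$ by Lemma \ref{lem:N0}, while $f'=\chi\sigma(f')$. This proves surjectivity.

By Lemma \ref{lem:sigma}(2), an element of $\N$ has the form $n_0+\sigma(f)$ with $n_0\in\N_0$ and $f\in\mathfrak a$. Suppose that $\chi$ kills it. Then $f\equiv-\chi(n_0)$ modulo $R[[z]]$. Since $R[[z]]\subseteq z\widetilde B$, we get $f\in z\widetilde B$. By Lemma \ref{lem:sigma}(3) the element lies in $\N_0$, and by Lemma \ref{lem:N0} it is zero.
\end{proof}

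\section{Examples}\label{sec:examples}

Write $Q^\e_i(x)$ for the coefficient of $t^i$ in the quantum Steenrod power $\Phi^\e_x(1)$. In an $E_\infty$-algebra, the composites of these operations satisfy Adem relations with arbitrarily large indices. Nothing of this kind survives for Deligne--Mumford algebras.

\begin{prop}\label{prop:indep}
In the free algebra on a class $x$ of any degree, the elements
\[
Q^{\e_1}_{i_1}\cdots Q^{\e_r}_{i_r}(x),\qquad i_1\geq p-2,\quad i_2,\dots,i_r\geq p-1,
\]
are linearly independent.
\end{prop}

\begin{proof}
Different values of $r$ give different weights, so we fix $r$. Let $o_r\in\Mb(p^r)$ be the curve obtained by grafting $p$ copies of $o_{r-1}$ onto $o_1=\bar o$. Its stabilizer in $\Sigma_{p^r}$ is the iterated wreath product $G_r=\mu_p\wr\dots\wr\mu_p$. The composites $Q^{\e_1}_{i_1}\cdots Q^{\e_r}_{i_r}(x)$, for arbitrary $i_a\geq0$, are the images of the iterated wreath classes of $H_*(G_r)$ under the inclusion of the orbit of $o_r$. These wreath classes are linearly independent.

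Follow this inclusion by the collapse onto the Thom space of the normal bundle of the orbit. The composite is the cap product with the Euler class of the tangent space $T_r$ at $o_r$. The representation $T_1$ is a sum of $p-2$ nontrivial characters. Moreover $T_r=T_1\oplus(T_{r-1}\oplus L^{-1})^p$, where the lines $L^{-1}$ smooth the $p$ nodes on the root component. Up to a unit, the cap product therefore lowers $i_1$ by $p-2$ and every other index by $p-1$. It sends the given classes to linearly independent ones.
\end{proof}

We close with the first cases of Theorem \ref{thm:A} for $p=2$.
\begin{description}
\item[$n=2$:] The only normal tree is the corolla. The homology has dimension $1$ in each degree, and is spanned by the elements $Q_i^\e(x)$.
\item[$n=3$:] There are two corollas, with $d(T)=0,1$. The dimensions are $1,1,2,2,2,\dots$. In each degree there are two generators, $x\,Q^\e_i(x)$ and the corresponding coefficient of $\QS_x(x)$. In degree $2$ there is also $m_3(x,x,x)$. Relation (R4) removes one generator in each of the degrees $0,1,2$.
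\item[$n=4$:] There are three corollas, with $d(T)=0,1,2$, and one tree with two vertices, which has $d(T)=1$ and $\Aut(T)=\Sigma_3$. Since $H_i(\Sigma_4;\F_2)$ has dimension $\lfloor2i/3\rfloor+1$, we get
\[
\dim H_i^{\Sigma_4}(\Mb_{0,5};\F_2)=\begin{cases}1&i=0,1,\\4&i=2,\\2i-1&i\geq3.\end{cases}
\]
\end{description}

\end{document}
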